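\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremannounce}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Rlim}{Rlim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\Hom}{\underline{Hom}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\nTate}{n\text{-}\mathsf{Tate}}
\newcommand{\Ind}{\mathsf{Ind}^a}
\newcommand{\Pro}{\mathsf{Pro}^a}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\HAb}{\mathsf{HAb}}
\newcommand{\Sh}{\mathsf{Sh}}
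\newcommand{\Pol}{\mathsf{Pol}_0}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[Topological invariance and duality for Tate objects]{On the topological invariance of the higher Haar torsor and duality for Tate objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the index theory of higher Tate objects depends only on their underlying topological groups. Carrying out the limits and colimits of a countable $n$-Tate object is not a full functor, but it induces an equivalence on $K$-theory. This has the following applications: (1) The higher Haar torsor and Beilinson's residue functional extend to all continuous operators; (2) The group of all continuous automorphisms of $k((t_1))\cdots((t_n))$ has the homology of the $n$-th delooping of $K(k)$, so that the Haar torsor of a higher local field of positive characteristic is universal; (3) Higher Tate objects generate the closure of locally compact abelian groups under derived internal Homs, and Pontryagin duality holds throughout this closure.
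\end{abstract}
\maketitle

\section{Introduction}

Every automorphism of the topological group $\F_q((t))$ rescales the Haar measure. The factor can be read off by comparing the lattice $\F_q[[t]]$ with its image. In two variables this recipe breaks down. With its standard topology, $k((s))((t))$ has a continuous linear involution
\begin{equation}\label{swap}
s^i\longleftrightarrow t^i\qquad(i\in\Z)
\end{equation}
fixing all other monomials, and the image of $k((s))[[t]]$ is contained in no lattice at all.

It is well known that the topology forgets the lattices; see \cite{BGW16a}, \cite{Yek15} for comparisons of the two structures. Following Kato \cite{Kat00} and Beilinson \cite{Bei87}, one therefore treats higher local fields as formal iterated Ind-Pro objects, that is, as $n$-Tate objects. Beilinson's residue \cite{Bei80}, the measure torsors of \cite{Kap01}, \cite{OP08}, the higher central extensions of \cite{AK10}, \cite{FZ12}, \cite{BGW18}, and the higher Haar torsor of Braunling, Groechenig, Heleodoro and Wolfson \cite[Appendix A]{BGHW18} are all constructed for operators which respect the lattices in every layer.

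We prove that the underlying index map needs no such restriction. In particular the higher Haar torsor, like the Haar measure, belongs to the topological group.

Throughout, $\LCA$ is the category of \emph{second countable} locally compact abelian groups, all Ind-, Pro- and Tate objects are \emph{countable}, and $K$-theory is non-connective. For a Hausdorff abelian group $G$ put $G((t)):=\bigoplus_{i<0}G\oplus\prod_{i\geq0}G$. Let $\T=\R/\Z$ and
\[
G_0:=\Z^{(\omega)}\oplus\T^{\omega},\qquad G_n:=G_0((t_1))\cdots((t_n)).
\]
We view Hausdorff abelian groups as sheaves on the category of zero-dimensional Polish spaces. Let $\Tc_n$ be the thick sub-category generated by $G_n$ in the derived category of such sheaves. A group has \emph{level $\leq n$} if it lies in $\Tc_n$. This is a property of the topological group and involves no further structure.

\begin{theoremannounce}\label{A}(Theorem \ref{thm:haar}, Cor. \ref{cor:haar})
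Let $n\geq0$.
\begin{enumerate}
\item Carrying out the limits and colimits of $V\in\nTate(\LCA)$ gives a group $\rho(V)$ of level $\leq n$, and $\rho$ induces an equivalence
\[
K(\nTate(\LCA))\overset{\sim}{\longrightarrow}K(\Tc_n).
\]
\item Every group $G$ of level $\leq n$ carries a canonical class
\[
h_n(G)\in H^{n+1}(\Aut(G),\R_{>0}^\times),
\]
where $\Aut(G)$ is the group of all topological automorphisms. For $n=0$ and $G\in\LCA$ this is the module of an automorphism. For any $V$ with $\rho(V)\cong G$, it restricts to the higher Haar torsor of $V$.
\end{enumerate}
\end{theoremannounce}

This covers $F((t_1))\cdots((t_n))$ for every local field $F$, archimedean or not, and also fields of mixed type such as $\Q_p\{\{t\}\}$.

The linear version can be stated without sheaves. Let $R$ be a discrete commutative ring and $V_n:=R((t_1))\cdots((t_n))$. Write $E_n^{Tate}$ for its endomorphism ring as an $n$-Tate object; this is Beilinson's cubical algebra \cite{BGW16b}. Write $E_n^{top}$ for the ring of all continuous $R$-linear endomorphisms. By \eqref{swap}, the second ring is larger once $n\geq2$ and $R\neq0$.

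\begin{theoremannounce}\label{B}(Theorem \ref{thm:operators})
The inclusion $E_n^{Tate}\subseteq E_n^{top}$ induces an equivalence on every localizing invariant. In particular,
\[
K(E_n^{top})\simeq\Sigma^nK(R),
\]
and over a field $k$ the residue functional $HH_n(E_n^{Tate})\to k$ extends uniquely to $HH_n(E_n^{top})$.
\end{theoremannounce}

\medskip
\begin{center}\emph{Summary of Applications}\end{center}
\medskip

Once the higher Tate extensions exist on the full automorphism group, one can ask which other characteristic classes that group has. Section \ref{sect:aut} shows that all of them come from $K$-theory. Automorphism groups are regarded as discrete, and no stabilization is involved.

\begin{theoremannounce}\label{C}(Theorem \ref{thm:homology})
Let $R$ be Noetherian and $n\geq1$. Let $\Gamma$ be the automorphism group of $V_n$, either as a topological $R$-module or as an $n$-Tate object. Then
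\[
B\Gamma\longrightarrow\Omega^\infty_0\Sigma^nK(R)
\]
is an isomorphism on integral homology.
\end{theoremannounce}

For $n=1$, see the algebraic Atiyah--J\"anich theorem of \cite{BGW18}. Together with Theorem \ref{A} we obtain a uniqueness statement for the Haar torsor.

\begin{theoremannounce}\label{Dthm}(Cor. \ref{cor:universal})
Let $F=\F_q((t_1))\cdots((t_d))$ have characteristic $p$, with $d\geq1$. Let $\Aut(F)$ be the automorphism group of its additive topological group. Then $H_i(\Aut(F),\Z)=0$ for $0<i<d$, and the Haar torsor gives an isomorphism
\[
H_d(\Aut(F),\Z)\overset{\sim}{\longrightarrow}p^{\Z}\subset\R_{>0}^\times.
\]
\end{theoremannounce}

Section \ref{sect:duality} treats tensor products, Homs and duality. The category $\LCA$ has no internal Homs, and Hoffmann and Spitzweck \cite{HS07} repair this by restricting to groups of finite ranks. For Tate objects, the normally ordered product is not symmetric, and the Hom-tensor adjunction holds only in special cases \cite[\S\S2, 4]{BGHW18}. The category $\Tc_\infty:=\bigcup_n\Tc_n$ has none of these defects.

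\begin{theoremannounce}\label{Ethm}(Theorem \ref{thm:duality})
$\Tc_\infty$ is the smallest thick sub-category which contains $\LCA$ and is closed under the derived internal Hom. It is closed symmetric monoidal. The functor $\Hom(-,\T)$ is an involutive anti-equivalence of each $\Tc_n$, and $\rho$ identifies it with the formal Pontryagin duality of \cite{BGHW18}.
\end{theoremannounce}

The proofs start from a topological form of Chase's lemma \cite{Cha62}: a map from a countable product to a countable sum sends a tail of the product into a finite part of the sum. This is related to Whitman's condition in Joyal's free bicompletions \cite{Joy95}. Our main observation is that the property survives passage to the Verdier quotient by each level. The double Eilenberg swindle of Saito \cite{Sai15} and Clausen \cite{Cla17} then works without lattices.

The stability argument in \S\ref{sect:aut} follows the pattern of Szymik and Wahl \cite{SW19}; Khanh \cite{Kha26} has a related result for a Leavitt algebra. Our sheaves are a variant of the condensed groups of Clausen and Scholze \cite{Sch26}, whose computations we use. We change the site because the condensed Ext groups of $\prod\bigoplus\Z$ already depend on set theory, see \cite{BLH24}. An underived closed category of reflexive groups is due to Barr \cite{Bar77}.

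We do not construct a measure giving rise to $h_n$, and we do not compute the homology of the automorphism group for fields of mixed type.

\section{Delooping}\label{sect:deloop}

Let $\Dc$ be a small stable $\infty$-category. We write $\langle\cdots\rangle$ for the thick sub-category generated by a collection of objects. A \emph{localizing invariant} $\E$ is a functor from small stable $\infty$-categories (possibly linear over a fixed commutative ring) to a stable $\infty$-category, which inverts equivalences up to direct summands and sends Verdier sequences to cofibre sequences. Examples are $K$-theory, Hochschild homology and cyclic homology. By the Eilenberg swindle, $\E$ vanishes on any category with an exact endofunctor $F\simeq\mathrm{id}\oplus F$.

Suppose $\Dc$ comes with exact endofunctors $S$ and $P$, and with natural equivalences
\[
S\simeq\mathrm{id}\oplus S,\qquad SS\simeq S,\qquad P\simeq\mathrm{id}\oplus P,\qquad PP\simeq P.
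\]
In our applications $SC$ and $PC$ are the sum and the product of countably many copies of $C$. Put $\Lc:=S\oplus P$. Splitting off $r$ copies of $C$, we write
\[
SC\simeq C^r\oplus S_rC,\qquad PC\simeq C^r\oplus P_rC.
\]
The projections $S_rC\to S_{r+1}C$ define an ind-object $S_\infty C$. The inclusions $P_{r+1}C\to P_rC$ define a pro-object $P_\infty C$.

For a thick sub-category $\Nc$, let $[X,Y]_\Nc$ be the graded group of morphisms in $\Dc/\Nc$. If $X$ is a pro-object and $Y$ an ind-object, we take the colimit over both indices.

\begin{definition}
$\Nc$ satisfies \emph{Chase's condition} if $[P_\infty C,S_\infty D]_\Nc=0$ for all $C,D\in\Dc$.
\end{definition}

\begin{proposition}\label{prop:deloop}
Suppose $\Nc$ satisfies Chase's condition.
\begin{enumerate}
\item For all $X,Y\in\Nc$, so does $\langle\Nc,PX,SY\rangle$.
\item If $\Nc=\langle G\rangle$ and $n\geq0$, then every localizing invariant $\E$ sends
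\begin{equation}\label{square}
\begin{CD}
\langle\Lc^nG\rangle @>>> \langle S\Lc^nG\rangle\\
@VVV @VVV\\
\langle P\Lc^nG\rangle @>>> \langle\Lc^{n+1}G\rangle
\end{CD}
\end{equation}
to a cocartesian square whose upper right and lower left corners vanish. Hence $\E\langle\Lc^nG\rangle\simeq\Sigma^n\E\langle G\rangle$.
\end{enumerate}
\end{proposition}

The proof uses two standard facts on Verdier quotients.

\begin{lemma}\label{lem:verdier}\mbox{}
\begin{enumerate}
\item Let $\Nc\subseteq\Nc'$ be thick, $X$ a pro-object and $Y$ an ind-object. If $[X,\Nc']_\Nc=0$ or $[\Nc',Y]_\Nc=0$, then $[X,Y]_\Nc\cong[X,Y]_{\Nc'}$.
\item Let $\Ac,\Bc\supseteq\Nc$ be thick with $[\Ac,\Bc]_\Nc=0$. Then $\E\langle\Ac,\Bc\rangle$ is the pushout of $\E(\Ac)\leftarrow\E(\Nc)\to\E(\Bc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume the first hypothesis; the second is dual. We may take $Y$ constant. Then $[X,Y]_{\Nc'}$ is the filtered colimit of $[X,Y']_\Nc$ over the maps $Y\to Y'$ in $\Dc/\Nc$ with cone in $\Nc'$. Each such map induces an isomorphism on $[X,-]_\Nc$.

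(2) By (1), the functor $\Bc/\Nc\to\langle\Ac,\Bc\rangle/\Ac$ is fully faithful. Its image generates the target, so it is an equivalence up to summands. Thus $\E(\Nc)\to\E(\Bc)$ and $\E(\Ac)\to\E\langle\Ac,\Bc\rangle$ have the same cofibre.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deloop}]
Put $\Ac=\langle\Nc,PX\rangle$ and $\Bc=\langle\Nc,SY\rangle$. The transition maps of $P_\infty X$ and $S_\infty Y$ become invertible in $\Dc/\Nc$, so there these systems are isomorphic to $PX$ and $SY$. Chase's condition therefore gives, for all $C,D\in\Dc$,
\begin{equation}\label{three}
[\Ac,\Bc]_\Nc=0,\qquad[P_\infty C,\Bc]_\Nc=0,\qquad[\Ac,S_\infty D]_\Nc=0.
\end{equation}
We first divide by $\Bc$. By the first two equalities and Lemma \ref{lem:verdier}(1), this changes neither the morphisms out of $\Ac$ nor those out of $P_\infty C$. Hence
\[
[\Ac,S_\infty D]_\Bc=0\qquad\text{and}\qquad[P_\infty C,S_\infty D]_\Bc=0.
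\]
The left equality implies $[\langle\Ac,\Bc\rangle,S_\infty D]_\Bc=0$. So dividing further by $\langle\Ac,\Bc\rangle$ does not change the morphisms into $S_\infty D$. The right equality now proves (1).

For (2), take $X=Y=G$, so that $\Ac=\langle PG\rangle$, $\Bc=\langle SG\rangle$ and $\langle\Ac,\Bc\rangle=\langle\Lc G\rangle$. For $n=0$ the square becomes cocartesian by \eqref{three} and Lemma \ref{lem:verdier}(2). The functor $P$ preserves $\Ac$ and $S$ preserves $\Bc$, so $\E(\Ac)=\E(\Bc)=0$ by the swindle. By (1) we may replace $G$ by $\Lc G$ and repeat.
\end{proof}

\section{Topological realization}\label{sect:real}

Let $\HAb$ be the category of Hausdorff abelian groups, and $\Pol$ that of zero-dimensional Polish spaces. Limits and colimits are formed in topological abelian groups. We call a sequence $A\to B\to C$ in $\HAb$ \emph{exact} if $B\to C$ is an open surjection, $A$ is its kernel with the subspace topology, and every continuous map $X\to C$ with $X\in\Pol$ lifts to $B$. Split sequences are exact. So are the short exact sequences of $\LCA$, by Michael's zero-dimensional selection theorem \cite{Mic56}: a map from $X\in\Pol$ lifts along any continuous open surjection of complete metric spaces.

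We use the notation of \cite{BGW16c}. Thus $\Tate(\Cc)$ is the idempotent completion of the category of \emph{elementary} Tate objects. These are the $V\in\Ind\Pro(\Cc)$ having a \emph{lattice}, i.e.\ an admissible sub-object in $\Pro(\Cc)$ with quotient in $\Ind(\Cc)$.

\begin{proposition}\label{prop:real}
Let $\Cc$ be an exact category and $\rho\colon\Cc\to\HAb$ an exact functor. Carrying out limits and colimits extends $\rho$ to exact functors on $\Ind(\Cc)$, $\Pro(\Cc)$ and $\nTate(\Cc)$. They are faithful if $\rho$ is.
\end{proposition}

\begin{lemma}\label{lem:colim}
Let $B_0\subseteq B_1\subseteq\cdots$ be closed embeddings in $\HAb$, with colimit $B$.
\begin{enumerate}
\item $B$ is Hausdorff, and each $B_i\to B$ is a closed embedding.
\item Every convergent sequence in $B$ lies in some $B_i$. Hence a continuous map from a metrizable space to $B$ locally factors through some $B_i$.
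\item A sequential colimit of exact sequences $A_i\to B_i\to C_i$ along termwise closed embeddings is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
By a seminorm we mean a symmetric subadditive function to $[0,1]$ vanishing at $0$; all formulas below are truncated at $1$. A group topology is determined by its continuous seminorms. A seminorm on $B$ is continuous if and only if it is so on each $B_i$. Moreover, a continuous seminorm $p$ on a subgroup $H'$ of a topological abelian group $H$ extends to $H$. Indeed, the Birkhoff--Kakutani construction gives a continuous seminorm $q$ on $H$ with $q|_{H'}\geq p$, and $x\mapsto\inf_{a\in H'}(p(a)+q(x-a))$ is an extension.

(1) Extending step by step, every continuous seminorm on $B_i$ extends to $B$. So $B_i\to B$ is an embedding and $B$ is Hausdorff. Likewise $B/B_i=\colim_jB_j/B_i$ is Hausdorff, so $B_i$ is closed.

(2) Otherwise there are $i_0<i_1<\cdots$ and a null sequence $x_k\in B_{i_k}\setminus B_{i_{k-1}}$. We build a continuous seminorm $p$ with $p(x_k)=1$ for all $k$, which is absurd. Given $p$ on $B_{i_{k-1}}$, extend it to $B_{i_k}$, and take the maximum with a continuous seminorm of $B_{i_k}/B_{i_{k-1}}$ having value $1$ at $x_k$.

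(3) Colimits commute with cokernels, and the lifting property follows from (2). It remains to see that $A=\colim A_i\to B$ is an embedding. So let $p$ be a continuous seminorm on $A$, and suppose $q_i$ extends $p|_{A_i}$ to $B_i$. Let $B'=A_{i+1}+B_i$ be the preimage of $C_i$ in $B_{i+1}$. The addition map $A_{i+1}\times B_i\to B'$ is a base change of $B_i\to C_i$, hence open. Thus
\[
q'(x):=\inf\{p(a)+q_i(b):a\in A_{i+1},\ b\in B_i,\ a+b=x\}
\]
is a continuous seminorm on $B'$. Since $A_{i+1}\cap B_i=A_i$, it extends both $q_i$ and $p|_{A_{i+1}}$. Extend it to $q_{i+1}$ on $B_{i+1}$. Together the $q_i$ extend $p$ to $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Retracts of exact sequences are exact, so it suffices to treat $\Ind$ and $\Pro$. By straightening \cite[Proposition 3.12]{BGW16c}, an exact sequence in $\Ind(\Cc)$ is a sequential colimit of exact sequences in $\Cc$ along termwise admissible monics. Lemma \ref{lem:colim}(3) applies.

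Dually, consider a tower of exact sequences $A_i\to B_i\to C_i$ coming from an exact sequence in $\Pro(\Cc)$, with limit $A\to B\to C$. Then $A$ is the topological kernel. Maps from $X\in\Pol$ lift along $A_{i+1}\to A_i$, so by Mittag-Leffler they lift along $B\to C$. As $A\to A_i$ and $B\to C$ are onto, so is $B\to B_i\times_{C_i}C$. Hence $B\to C$ sends the preimage of an open set $U\subseteq B_i$ onto the preimage of the image of $U$ in $C_i$, and is open.

Finally, a morphism of Pro-objects is given by morphisms between terms, and $\rho$ of a Pro-object surjects onto $\rho$ of each term. This gives faithfulness on $\Pro(\Cc)$. The case of $\Ind(\Cc)$ is dual.
\end{proof}

\section{Continuous operators}\label{sect:operators}

Let $R$ be a discrete commutative ring, and write $\nTate(R)$ for $n$-Tate objects in finitely generated projective $R$-modules. Let $S$ and $P$ be the countable sum and product of topological modules. Then $V_n=\Lc^nR$ carries the standard topology of iterated Laurent series. It is the realization of the $n$-Tate object built in the same way from formal sums and products. By faithfulness, $E_n^{Tate}\subseteq E_n^{top}$.

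\begin{theorem}\label{thm:operators}
For every localizing invariant $\E$ of $R$-linear categories,
\[
\E(E_n^{Tate})\overset{\sim}{\longrightarrow}\E(E_n^{top})\simeq\Sigma^n\E(R).
\]
\end{theorem}

\begin{proof}
(Step 1) Let $\Rc$ consist of the direct summands of finite sums of the modules $W(R)$, where $W$ is a word in $S$ and $P$. Morphisms are continuous linear maps. Let $\Dc$ be the stable $\infty$-category of bounded complexes in $\Rc$ up to homotopy, with $S$ and $P$ acting termwise. Then $\langle V_n\rangle\simeq\Perf(E_n^{top})$.

Let $f\colon PC\to SD$ be a morphism in $\Rc$. Suppose its component $P_rC\to S_rD$ is non-zero for every $r$. Choose $x_r\in P_rC$ with $f(x_r)\notin D^r$. Then $x_r\to0$, and the sequence $f(x_r)$ contradicts Lemma \ref{lem:colim}(2). So $[P_\infty C,S_\infty D]_0=0$ for $C,D\in\Rc$, and by exactness for all $C,D\in\Dc$. Also $[R,S_\infty D]_0=0$. By Lemma \ref{lem:verdier}(1), $\langle R\rangle$ satisfies Chase's condition. Proposition \ref{prop:deloop} gives $\E(E_n^{top})\simeq\Sigma^n\E(R)$.

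(Step 2) We recall the formal counterpart, cf.\ \cite{Sai15}, \cite{BGW16b}. Assume inductively that $\Cc=\nTate(R)$ is split exact and consists of the summands of finite powers of $V_n$. Every object of $\Ind(\Cc)$ is then a formal countable sum of objects of $\Cc$. These are projective, so $\Ind(\Cc)$ is split exact. Dually $\Pro(\Cc)$ is split exact, and hence so is $\Ind\Pro(\Cc)$. Thus an elementary Tate object is the sum of a lattice and its quotient, and is a summand of $V_{n+1}$. This continues the induction. In particular $D^b(\nTate(R))\simeq\Perf(E_n^{Tate})$.

Form the square \eqref{square} in $D^b(\Tate(\Cc))$, using the formal sum $SV_n$ and the formal product $PV_n$. By the definition of morphisms of Ind-Pro objects, every map $PV_n\to SV_n$ vanishes on a tail. So $[P_\infty V_n,\langle SV_n\rangle]_0=0$, and Lemma \ref{lem:verdier}(1) gives $[PV_n,SV_n]_{\langle V_n\rangle}=0$. By Lemma \ref{lem:verdier}(2), $\E$ makes this square cocartesian. Its off-diagonal corners vanish, since $\Ind(\Cc)$ has countable sums and $\Pro(\Cc)$ has countable products.

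(Step 3) Realization maps the square of Step 2 to the square of Step 1. So $\E(E_{n+1}^{Tate})\to\E(E_{n+1}^{top})$ is the suspension of $\E(E_n^{Tate})\to\E(E_n^{top})$. For $n=0$ both rings are $R$.
\end{proof}

\begin{remark}
Over a field $k$, Beilinson's residue gives functionals on $HH_n(E_n^{Tate})$ and $HC_n(E_n^{Tate})$, see \cite{BGW16b}. By the theorem they extend uniquely to $E_n^{top}$. Similarly, the map $K_{n+1}(E_n^{top})\cong K_1(R)\to R^\times$ extends the $K$-theoretic Contou-Carr\`ere symbol of \cite{BGW14} to all continuous operators.
\end{remark}

\section{Automorphism groups}\label{sect:aut}

\begin{theorem}\label{thm:homology}
Let $R$ be Noetherian, $n\geq1$, and let $E$ be $E_n^{top}$ or $E_n^{Tate}$. Then the map
\[
BE^\times\longrightarrow BGL(E)^+\simeq\Omega_0^\infty\Sigma^nK(R)
\]
is an isomorphism on integral homology.
\end{theorem}

In view of Theorem \ref{thm:operators}, we must show that the groups $GL_r(E)$ are homologically stable from $r=1$ on. This follows from the next two results.

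\begin{proposition}\label{prop:stab}
Let $V$ be an object of an idempotent complete additive category with $V\cong V\oplus V$. Suppose that
\begin{itemize}
\item[(Z)] for every $f\in\End(V)$ there are a split monic $u\colon V\to V$ and a split epic $v\colon V\to V$ with $vfu=0$.
\end{itemize}
Then $g\mapsto g\oplus1$ induces isomorphisms $H_*(\Aut(V^r),\Z)\cong H_*(\Aut(V^{r+1}),\Z)$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Assume $V\neq0$ and put $\Gamma=\Aut(V)$. A \emph{copy} is a pair $(i,p)$ of endomorphisms of $V$ with $pi=1$. Its \emph{refinements} are the copies $(iu,vp)$ with $vu=1$. Two copies are \emph{orthogonal} if $pi'=0=p'i$; this is inherited by refinements. A \emph{frame} is a finite sequence of pairwise orthogonal copies whose complement $\bigcap\ker p$ is isomorphic to $V$. Since $V\cong V\oplus V$, a subsequence of a frame is a frame. Let $C_m$, for $m\geq-1$, be the free abelian group on frames of length $m+1$, with the usual alternating differential.

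(Step 1) \emph{Any two copies have orthogonal refinements.} Apply (Z) to $pi'$, and choose a section $s$ of $v$ and a retraction $r$ of $u$. The refinements $(is,vp)$ and $(i'u,rp')$ satisfy one of the two required equations. Repeat with the roles exchanged.

(Step 2) \emph{The complex $C$ is exact.} Assume $H_j(C)=0$ for $j<m$. Let $x=(i,p)$ be a copy and $x'=(iu,vp)$ a refinement. Replacing $x$ by $x'$ in a frame gives a frame, because the new complement is isomorphic to $V\oplus\ker v\cong V$. This substitution defines a chain map $\varphi\colon C\to C$.

The map $1-\varphi$ factors through the quotient $Q$ of $C$ by the frames not containing $x$. Filter $Q$ by the number $r$ of entries preceding $x$. A frame beginning with $(y_1,\dots,y_r,x)$ continues with an arbitrary frame in the complement, and that complement is isomorphic to $V$. So the $r$-th graded piece is a sum of copies of $C[r+1]$. Hence $H_m(Q)=0$, and $\varphi$ is the identity on $H_m(C)$.

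Now let $z$ be an $m$-cycle, involving the copies $x_1,\dots,x_l$. Starting from $y=(1,1)$ and applying Step 1 $l$ times, we find refinements $x_a'$ of $x_a$ and a copy $y$ orthogonal to all $x_a'$. By successive substitutions, $z$ is homologous to a cycle $z'$ involving only the $x_a'$. Split $y$ into two orthogonal refinements $y_1,y_2$. If $\sigma$ occurs in $z'$, the complement of $(y_1,\sigma)$ has the form $V\oplus U$, thanks to $y_2$. Since
\[
V\cong V^{m+2}\oplus V\oplus U\cong V\oplus U,
\]
the sequence $(y_1,\sigma)$ is a frame. So $z'$ is the boundary of $(y_1,z')$.

(Step 3) Inner automorphisms act trivially on homology. Hence $H_q(\Aut(U))=H_q(\Gamma)$ canonically for all $U\cong V$, and all stabilization maps become a single endomorphism $e$ of $H_q(\Gamma)$. It is idempotent, since $V\oplus V\cong V$.

The group $\Gamma$ acts transitively on frames of a given length, and the stabilizer of a frame is the automorphism group of its complement. By Step 2 there is a spectral sequence
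\[
E^1_{m,q}=H_q(\Gamma,C_m)=H_q(\Gamma)\Longrightarrow0\qquad(m\geq-1).
\]
Every face map induces $e$. So for $m\geq0$ the differential leaving $E^1_{m,q}$ is $e$ if $m$ is even, and $0$ if $m$ is odd. Suppose $e=1$ in degrees $<q$. Then the rows below $q$ vanish on the $E^2$-page, so $E^2_{-1,q}=\operatorname{coker}(e)$ survives and must be zero. A surjective idempotent is the identity.
\end{proof}

\begin{lemma}
Let $R$ be Noetherian and $n\geq1$. Then $V_n$ satisfies the hypotheses of Proposition \ref{prop:stab}, both in $\Rc$ and in $\nTate(R)$.
\end{lemma}

\begin{proof}
Separating even and odd powers of $t_1$ gives $V_n\cong V_n\oplus V_n$. Let $f\in E_n^{top}$. We construct $u$, $v$ and their one-sided inverses in $E_n^{Tate}$, which settles both cases.

Index the monomials $t^\alpha$ by $\Z^n$, with the exponent of $t_1$ first. Partition $\Z^n$ into the \emph{half-rows} $\Z_{\geq0}\times\{\gamma\}$ and $\Z_{<0}\times\{\gamma\}$. For each $\alpha$ we choose a finite linear combination $x_\alpha$ of monomials and a finite linear combination $y_\alpha$ of coefficient functionals, such that:
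\begin{enumerate}
\item each is supported in the half-row of $\alpha$ and has a coefficient equal to $1$;
\item the $x_\alpha$ have pairwise disjoint supports, and so do the $y_\alpha$;
\item $y_\beta(fx_\alpha)=0$ for all $\alpha,\beta$.
\end{enumerate}
Make these countably many choices one at a time. At each stage, infinitely many indices of the half-row are unused, and (3) imposes finitely many linear conditions. So we need an element, with a coefficient $1$, in the kernel of a linear map $R^{(\omega)}\to R^m$. It exists because $R$ is Noetherian: the image of some basis vector is a combination of the images of the earlier ones.

A half-row contributes a summand $R^\omega$ or $R^{(\omega)}$ of a copy of $R((t_1))$. On it, $t^\alpha\mapsto x_\alpha$ and $w\mapsto\sum_\beta y_\beta(w)t^\beta$ are morphisms of Tate objects, by (2). The coefficients equal to $1$ provide a left inverse of the first and a right inverse of the second. Any family of endomorphisms of $R((t_1))$ indexed by $\gamma\in\Z^{n-1}$ acts diagonally on $V_n$ as an $n$-Tate morphism. We obtain a split monic $u$ and a split epic $v$. By (3), $vfu$ kills all monomials. They span a dense submodule, so $vfu=0$.
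\end{proof}

This proves Theorem \ref{thm:homology}.

\section{The higher Haar torsor}\label{sect:haar}

\subsection{Sheaves on Polish spaces}
Let $\Sh$ be the category of abelian sheaves on $\Pol$ for the topology of open covers. Every cover is refined by a countable clopen partition. So a sheaf is just a presheaf sending countable disjoint unions to products. Consequently kernels, cokernels and products are computed on sections, products are exact, and the free sheaves $\Z[X]$ for $X\in\Pol$ are projective and flat. For $y\in Y\in\Pol$ we have the stalk $B\mapsto\colim_{U\ni y}B(U)$. Stalks are exact, commute with colimits, and jointly detect isomorphisms.

We write $\Hom$ for the internal Hom of the derived $\infty$-category $D(\Sh)$. Its $q$-th cohomology sheaf is $Y\mapsto\Ext^q(\Z[Y]\otimes A,B)$. Let $S$ and $P$ be the countable sum and product in $D(\Sh)$.

A group $G\in\HAb$ defines the sheaf $C(-,G)$, which we also call $G$. This preserves exact sequences and limits. By Lemma \ref{lem:colim} it also preserves sequential colimits along closed embeddings. In particular it commutes with $S$ and $P$. Thus
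\[
G_0=S\Z\oplus P\T,\qquad\Tc_n=\langle\Lc^nG_0\rangle.
\]
Call $W(\Z)$ and $W(\T)$, for $W$ a word in $S$ and $P$, the \emph{standard groups}. They generate $\Tc_\infty$, which is therefore stable under $S$ and $P$. Put $\Tc_{-1}:=\langle\Z,\T\rangle=\langle\Z,\R\rangle$.

\begin{theorem}\label{thm:haar}
For $n\geq0$, realization sends $\nTate(\LCA)$ into $\Tc_n$ and induces equivalences
\[
K(\nTate(\LCA))\overset{\sim}{\longrightarrow}K(\Tc_n)\simeq\Sigma^nK(\LCA).
\]
\end{theorem}

We use the following results from the literature.
\begin{itemize}
\item[(Sa)] For an idempotent complete exact category $\Cc$, $K$-theory sends the square formed by $\Cc$, $\Ind(\Cc)$, $\Pro(\Cc)$ and $\Tate(\Cc)$ to a cocartesian square, and it vanishes on $\Ind(\Cc)$ and $\Pro(\Cc)$. This gives Saito's delooping \cite{Sai15}. We orient \eqref{square} in the same way.
\item[(Cl)] There is a cofibre sequence $K(\Z)\to K(\R)\to K(\LCA)$. So $K_i(\LCA)=0$ for $i\leq0$, and $K_1(\LCA)\cong\R_{>0}^\times$. This isomorphism sends an automorphism to its module \cite{Cla17}.
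\item[(BD)] An abelian sheaf $A$ has a functorial Breen--Deligne resolution $F_\bullet(A)$, whose terms are finite sums of sheaves $\Z[A^a]$. Multiplication by $2$ on $F_\bullet(A)$ is homotopic to the map $[2]$ induced by $2\colon A\to A$. The differentials and the homotopy are given by universal finite integer combinations of integer matrices \cite[Theorem 4.5, Proposition 4.17]{Sch26}.
\item[(CS)] In condensed abelian groups, profinite sets have no higher cohomology with discrete or real coefficients. One has $R\mathrm{Hom}(\T,\Z)=\Z[-1]$ and $R\mathrm{Hom}(\T,\R)=0$. The bounded derived category of all locally compact abelian groups embeds fully faithfully in the derived category of condensed abelian groups \cite[Lectures III, IV]{Sch26}.
\end{itemize}

\subsection{Proof of the theorem}

\subsubsection{Step 1: Chase's condition}
A \emph{chart} of $G\in\HAb$ is a continuous map $X\to G$, with $X\in\Pol$, through which every map from an object of $\Pol$ factors. (These are modelled on the admissible representations of \cite{KW85}.) The \v Cech nerve $X_\bullet$ of a chart consists of closed subspaces of powers of $X$. So $\Z[X_\bullet]$ is a projective resolution of $\Z[G]$.

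\begin{lemma}\label{lem:chart}
Every standard group has a chart. Every compact metrizable abelian group has a compact chart, and a resolution by sheaves $\Z[X]$ with $X\in\Pol$ compact.
\end{lemma}

\begin{proof}
For $G$ compact metric, choose finite open covers $\mathfrak U_j$ with mesh tending to zero. Let $X\subseteq\prod_j\mathfrak U_j$ be the closed set of sequences $(U_j)$ with $\bigcap\overline{U_j}\neq\emptyset$. Map each sequence to the point of this intersection. A map $g\colon Y\to G$ lifts to $X$: choose locally constant functions $y\mapsto U_j(y)$ with $g(y)\in U_j(y)$. So every term of $F_\bullet(G)$ has a projective resolution of the stated kind, and hence so does $G$.

If $X$ is a chart of $G$, then $X^\omega$ is a chart of $PG$. By Lemma \ref{lem:colim}(2), $\coprod_mX^m$ is a chart of $SG$. Finally, $\Z$ is its own chart.
\end{proof}

\begin{lemma}\label{lem:chase}
For $C,D\in\Tc_\infty$ and $T\in\Tc_{-1}$,
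\[
\colim_{r,s}\Hom(P_rC,S_sD)=0\qquad\text{and}\qquad\colim_s\Hom(T,S_sD)=0.
\]
\end{lemma}

\begin{proof}
We may assume that $C$ and $D$ are standard groups. In $\Sh$ we have $\colim_sS_sD=0$. Fix $y\in Y\in\Pol$. For the first claim it suffices to show that
\[
B\longmapsto\colim_{U\ni y,\ r}\Ext^q(\Z[U]\otimes P_rC,B)
\]
commutes with filtered colimits of sheaves $B$. By the spectral sequence of (BD), we may replace $P_rC$ by $\Z[P_r(C^a)]$. Choose a chart $X$ of $C^a$ with a base point over $0$, and let $X_\bullet$ be its \v Cech nerve. Then $\prod_{i\geq r}X$ is a chart of $P_r(C^a)$. The inclusions $P_{r+1}\subseteq P_r$ lift to these charts by inserting the base point. So our functor is the $q$-th cohomology of a complex with terms
\[
\colim_{U\ni y,\ r}B\Big(U\times\prod_{i\geq r}X_b\Big).
\]
Every neighbourhood of the base point in $Y\times\prod_{i\geq r}X_b$ contains $U\times\prod_{i\geq r'}X_b$ for some $U$ and $r'$. Therefore this term is the colimit over $r$ of the stalks of $B$ at these base points. It commutes with colimits.

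The second claim is clear for $T=\Z$. For $T=\T$, use the resolution of Lemma \ref{lem:chart}: if $X$ is compact, then $B\mapsto\colim_{U\ni y}B(U\times X)$ commutes with filtered colimits.
\end{proof}

Take $\Dc=\Tc_\infty$ in \S\ref{sect:deloop}, and evaluate Lemma \ref{lem:chase} on a point. By Lemma \ref{lem:verdier}(1), $\Tc_{-1}$ satisfies Chase's condition. By Proposition \ref{prop:deloop}(1), so does $\Tc_0=\langle\Tc_{-1},P\T,S\Z\rangle$. Hence Proposition \ref{prop:deloop}(2) applies to $G_0$, and $K(\Tc_n)\simeq\Sigma^nK(\Tc_0)$.

\subsubsection{Step 2: Uniform generation}
For $G\in D(\Sh)$, let $[G]_0$ be the class of retracts of $G$. Let $[G]_{N+1}$ be the class of retracts of objects $Z\oplus Z[-1]$, where $Z$ is the cone of a morphism between objects of $[G]_N$. These classes increase with $N$ and lie in $\langle G\rangle$. An extension of two objects of $[G]_N$ lies in $[G]_{N+2}$. Sums and products of triangles are triangles, so by induction
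\begin{equation}\label{uniform}
X_0,X_1,\ldots\in[G]_N\quad\Longrightarrow\quad\bigoplus X_i\in[SG]_N,\quad\prod X_i\in[PG]_N.
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $\Cc=\nTate(\LCA)$. There is an $N$ with $\rho(\Cc)\subseteq[G_n]_N$. Moreover, $\rho(\Ind\Cc)\subseteq\langle SG_n\rangle$ and $\rho(\Pro\Cc)\subseteq\langle PG_n\rangle$.
\end{lemma}

\begin{proof}
A group in $\LCA$ is the sum of some $\R^a$ and an extension of a countable discrete group by a compact metrizable one. The discrete group has a two-term free resolution. Dually, the compact group has a two-term coresolution by powers of $\T$. Finally $\R^a$ is an extension of $\T^a$ by $\Z^a$. This gives the first claim for $n=0$.

Assume the first claim for $n$. The realization of an Ind-object $(X_i)$ is the cone of $1-\mathrm{shift}$ on $\bigoplus\rho(X_i)$. For a Pro-object the transition maps are surjective on sections, so its realization is the fibre of $1-\mathrm{shift}$ on $\prod\rho(X_i)$. By \eqref{uniform}, these realizations lie in $[SG_n]_{N+1}$ and $[PG_n]_{N+1}$. A Tate object is a retract of an extension of two such objects, so it lands in $[G_{n+1}]_{N+3}$.
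\end{proof}

\subsubsection{Step 3: Level zero}

\begin{lemma}\label{lem:zero}
The functor $D^b(\LCA)\to\Tc_0$ is an equivalence up to direct summands.
\end{lemma}

\begin{proof}
Its image contains $G_0$, so we need only prove full faithfulness. The functor from $\Pol$ to condensed sets preserves finite limits and covers. It thus induces an exact, colimit preserving functor $\varepsilon^*$ from $\Sh$ to condensed abelian groups, which sends $\Z[X]$ to $\Z[X]$. For $G\in\LCA$ there is a natural map from $\varepsilon^*G$ to the condensed group $G$. It is an isomorphism for $S\Z$. It is one for $P\T$, which on both sides is the quotient of a compact chart by its kernel pair. By exactness it is one for all $G$.

The functor $\varepsilon^*$ is fully faithful on $\Tc_0$. It suffices to compare $\Ext^*(G,H)$ for $G,H\in\{S\Z,P\T\}$, and the case $G=S\Z$ is clear. For $G=P\T$, take a resolution by $\Z[X_q]$ with $X_q$ compact. By (CS), the complex $C(X_\bullet,H)$ computes both sides.

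It remains to see that $D^b(\LCA)$ embeds fully faithfully in the condensed derived category. By (CS), it is enough to embed it in the derived category of all locally compact abelian groups. An open surjection from a locally compact group onto a $\sigma$-compact group stays surjective on some $\sigma$-compact open subgroup. So Keller's criterion \cite[Theorem 12.1]{Kel96} gives full faithfulness on $D^b$ for the inclusion of second countable groups into metrizable ones, and of $\sigma$-compact groups into all groups. The latter inclusion is Pontryagin dual to that of metrizable groups into all groups.
\end{proof}

\subsubsection{Step 4: End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
The case $n=0$ is Lemma \ref{lem:zero}. Let $\Cc=\nTate(\LCA)$. By Proposition \ref{prop:real}, realization induces a functor $D^b(\Tate(\Cc))\to D(\Sh)$. By Lemma \ref{lem:uniform}, it maps the square of (Sa) to the square \eqref{square} for $G_0$. In $K$-theory both squares are cocartesian with vanishing off-diagonal corners, by (Sa) and Step 1. So the map for $n+1$ is the suspension of the map for $n$.
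\end{proof}

\subsection{The torsor}

\begin{definition}
For a group $G$ of level $\leq n$, the \emph{Haar class} $h_n(G)$ is the cohomology class of
\[
B\Aut(G)\longrightarrow\Omega^\infty K(\Tc_n)\simeq\Omega^\infty\Sigma^nK(\LCA)\longrightarrow B^{n+1}\R_{>0}^\times.
\]
The last map is the Postnikov truncation provided by (Cl).
\end{definition}

\begin{corollary}\label{cor:haar}\mbox{}
\begin{enumerate}
\item For $V\in\nTate(\LCA)$, the class $h_n(\rho V)$ restricts on $\Aut(V)$ to the higher Haar torsor. For $n=0$ it is the module.
\item If a group acts on an exact sequence $G'\to G\to G''$ of groups of level $\leq n$, then $h_n(G)=h_n(G')+h_n(G'')$ in its cohomology.
\end{enumerate}
\end{corollary}

\begin{proof}
The torsor of \cite[Appendix A]{BGHW18} is defined by the same composite, with $K(\nTate(\LCA))$ and Saito's delooping in place of $K(\Tc_n)$. (It is stated there for groups of finite ranks, but factors through $\LCA$.) We have just identified the two deloopings, so (1) follows. Part (2) is the additivity theorem.
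\end{proof}

\begin{corollary}\label{cor:universal}
Let $F=\F_q((t_1))\cdots((t_d))$ have characteristic $p$, with $d\geq1$. Then $H_i(\Aut(F),\Z)=0$ for $0<i<d$, and $h_{d-1}(F)$ maps $H_d(\Aut(F),\Z)$ isomorphically onto $p^\Z$.
\end{corollary}

\begin{proof}
Take $R=\F_p$. As a topological group, $F$ is a finite power of $V_d$, hence isomorphic to $V_d$. So $\Aut(F)\cong(E_d^{top})^\times$. Theorem \ref{thm:homology} and the Hurewicz theorem give the vanishing, as well as
\[
H_d(\Aut(F))\cong H_d((E_d^{Tate})^\times)\cong K_d(d\text{-}\Tate(\F_p))\cong K_1(\Tate(\F_p))\cong\Z.
\]
Saito's delooping is natural for the exact functor $\Tate(\F_p)\to\LCA$. So by Corollary \ref{cor:haar}(1), the Haar class corresponds to the map $K_1(\Tate(\F_p))\to K_1(\LCA)$. The source is generated by multiplication by $t$ on $\F_p((t))$, which has index $\pm1$. Its module is $p^{-1}$.
\end{proof}

Thus, for every abelian group $A$, each class in $H^d(\Aut(F),A)$ is obtained from the Haar class by a unique homomorphism $p^\Z\to A$.

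\section{Pontryagin duality}\label{sect:duality}

Put $\D:=\Hom(-,\T)$. Write $V^\vee$ for the formal Pontryagin dual of a Tate object \cite[\S3]{BGHW18}. It is defined termwise on Ind- and Pro-objects. For elementary $V$ it is $\colim_L(V/L)^\vee$, where $L$ runs through the lattices.

\begin{theorem}\label{thm:duality}\mbox{}
\begin{enumerate}
\item $\Tc_\infty$ is the smallest thick sub-category of $D(\Sh)$ containing $\LCA$ and closed under $\Hom$.
\item $\D$ preserves each $\Tc_n$, and $C\to\D\D C$ is an equivalence for all $C\in\Tc_\infty$.
\item There is a natural equivalence $\rho(V^\vee)\simeq\D\rho(V)$ for $V\in\nTate(\LCA)$.
\item $\Tc_\infty$ is closed symmetric monoidal, with unit $\Z$, internal Hom $\Hom$, and tensor product $C\widehat\otimes D=\D\Hom(C,\D D)$.
\end{enumerate}
\end{theorem}

We first compute the Homs into $\Tc_{-1}$.

\begin{lemma}\label{lem:slender}\mbox{}
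\begin{enumerate}
\item $\Hom(\T,\R)=0$ and $\Hom(\T,\Z)=\Z[-1]$. Hence $\D\T=\Z$.
\item For $C\in\Tc_\infty$ and $T\in\Tc_{-1}$, the natural map $S\Hom(C,T)\to\Hom(PC,T)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Resolve $\T$ by $\Z[X_q]$ with $X_q$ compact. For $T\in\{\Z,\R\}$, the value of $\Hom(\T,T)$ on $Y$ is the complex $C(Y,M^\bullet)$, where $M^q=C(X_q,T)$. As in Lemma \ref{lem:zero}, $M^\bullet$ computes the condensed Ext groups, which are given by (CS). For $T=\Z$ the $M^q$ are discrete, and $C(Y,-)$ is exact on discrete groups. For $T=\R$, $M^\bullet$ is an exact complex of Banach spaces. It stays exact under $C(Y,-)$ by the open mapping theorem and Michael's theorem.

(2) The claim is that $\colim_r\Hom(P_rC,T)=0$. We may assume that $T\in\{\Z,\R\}$ and that $C$ is a standard group. We argue on the stalk at $y\in Y$.

First let $C=\Z$. Since $P_r\Z\in\Pol$, the resolution (BD) is projective. A class is thus represented by a cocycle $f$, consisting of finitely many continuous functions $U\times(P_r\Z)^a\to T$. After splitting off the contractible summand $F_\bullet(0)$, we may assume that they vanish on $U\times\{0\}$. Shrinking $U$ and increasing $r$, we get $|f|<1$. For $T=\Z$ this means $f=0$. For $T=\R$ we use the averaging argument of \cite[Lecture IV]{Sch26}. The homotopy $h$ of (BD) gives $2g-[2]^*g=d(h^*g)$ for all cocycles $g$. Hence
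\[
f=d\Big(\sum_{j\geq0}2^{-j-1}h^*[2^j]^*f\Big),
\]
and the series converges uniformly because $f$ is bounded. Thus $\Hom(P\Z,T)=ST$.

For general $C$, consider the bilinear map
\[
P\Z\times PC\longrightarrow PC,\qquad((a_j),(c_i))\longmapsto((a_0+\cdots+a_i)c_i)_i.
\]
The $j$-th basis vector of $P\Z$ acts as the projector $\pi_j$ onto $P_jC$. Given $f\colon\Z[U]\otimes PC\to T[q]$, composition and adjunction produce a map
\[
g\colon\Z[U]\otimes PC\longrightarrow\Hom(P\Z,T)[q]=ST[q]
\]
whose $j$-th component is $f\pi_j$. By Lemma \ref{lem:chase}, after shrinking $U$ there is an $r$ for which the component of $g$ from $P_rC$ to $S_rT$ vanishes. Taking $j=r$, we see that $f$ vanishes on $P_rC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
We first show that $\Hom$ of two standard groups lies in $\Tc_\infty$, by induction on the total length of the two words. If both are empty, use Lemma \ref{lem:slender}(1). For $T\in\{\Z,\T\}$ we have
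\begin{align*}
\Hom(SC,D)&=P\Hom(C,D), & \Hom(C,PD)&=P\Hom(C,D),\\
\Hom(T,SD)&=S\Hom(T,D), & \Hom(PC,T)&=S\Hom(C,T).
\end{align*}
The second line holds by Lemmas \ref{lem:chase} and \ref{lem:slender}. The only remaining case is $\Hom(PC,SD)$. Consider the square
\[
\begin{CD}
SS\Hom(C,D) @>>> S\Hom(PC,D)\\
@VVV @VVV\\
S\Hom(C,SD) @>>> \Hom(PC,SD).
\end{CD}
\]
It is the colimit of the squares induced by $PC\to C^r$ and $D^s\to SD$. Its total cofibre is therefore $\colim_{r,s}\Hom(P_rC,S_sD)$, which vanishes by Lemma \ref{lem:chase}. The other three corners lie in $\Tc_\infty$ by induction. So $\Tc_\infty$ is closed under $\Hom$.

The formulas give $\D S\simeq P\D$ and $\D P\simeq S\D$. Hence $\D G_n\simeq G_n$, and $\D$ preserves $\Tc_n$. Under these equivalences, the biduality maps of $SC$ and $PC$ are $S$ and $P$ applied to that of $C$, as one checks on summands and on factors. Biduality holds for $\Z$ and $\T$ by Lemma \ref{lem:slender}(1). This proves (2). On $\Tc_\infty$ we now have $P=\Hom(S\Z,-)$ and $S\simeq\D P\D$. This gives the minimality in (1).

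For (3), the evaluation pairing gives a natural map $G^\vee\to\D G$ on $\LCA$. It is an equivalence for $G_0$, hence for all $G$ by exactness. Assume (3) for $\Cc=\nTate(\LCA)$. For an Ind-object $X=(X_i)$ we get
\[
\D\rho(X)=\Rlim_i\rho(X_i^\vee)=\rho(X^\vee).
\]
Let $V$ be an elementary Tate object with a lattice $L_0$. Write $L_0=\lim_jL_0/L_j$ as a Pro-object. Every lattice contains some $L_j$. Since $\rho(L_0)=\Rlim\rho(L_0/L_j)$, we have $\Rlim\rho(L_j)=0$, and so $\rho(V)=\Rlim\rho(V/L_j)$.

By Lemma \ref{lem:uniform}, all $\rho(V/L_j)$ lie in a single class $[G_{n+1}]_N$. For any sequence $X_j$ in this class, $\bigoplus\D X_j\to\D\prod X_j$ is an equivalence; this follows from Lemma \ref{lem:slender}(2) by induction on $N$. Thus $\D$ turns our derived limit into a colimit, and the natural map
\[
\rho(V^\vee)=\colim_L\D\rho(V/L)\longrightarrow\D\rho(V)
\]
is an equivalence. Passing to summands proves (3).

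For (4), let $\Dc'\subseteq D(\Sh)$ consist of the $M$ for which $\Hom(M,-)$ preserves $\Tc_\infty$. It contains $\Tc_\infty$ and is closed under $\otimes$. For $M\in\Dc'$ the object $\D M$ lies in $\Tc_\infty$, so by (2) the map $M\to\D\D M$ becomes an equivalence under $\D$. For $C\in\Tc_\infty$ we have $\Hom(-,C)\simeq\Hom(\D C,\D(-))$, and therefore
\[
\Hom(\D\D M,C)\simeq\Hom(M,C).
\]
So $\D\D$ is a localization of $\Dc'$ onto $\Tc_\infty$, and the maps it inverts are stable under tensoring with objects of $\Dc'$. By \cite[Proposition 2.2.1.9]{Lur17}, $\Tc_\infty$ is symmetric monoidal with product $\D\D(C\otimes D)=\D\Hom(C,\D D)$. The displayed equivalence shows that $\Hom$ is its internal Hom.
\end{proof}

\begin{thebibliography}{BGHW18}

\bibitem[AK10]{AK10}
S.~Arkhipov and K.~Kremnizer, \emph{2-gerbes and 2-Tate spaces}, Arithmetic and geometry around quantization, Progr. Math., vol. 279, Birkh\"auser, 2010, pp.~23--35.

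\bibitem[Bar77]{Bar77}
M.~Barr, \emph{A closed category of reflexive topological abelian groups}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{18} (1977), 221--248.

\bibitem[Bei80]{Bei80}
A.~Beilinson, \emph{Residues and ad\`eles}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), 44--45.

\bibitem[Bei87]{Bei87}
A.~Beilinson, \emph{How to glue perverse sheaves}, $K$-theory, arithmetic and geometry, Lecture Notes in Math., vol. 1289, Springer, 1987, pp.~42--51.

\bibitem[BGHW18]{BGHW18}
O.~Braunling, M.~Groechenig, A.~Heleodoro, and J.~Wolfson, \emph{On the normally ordered tensor product and duality for Tate objects}, Theory Appl. Categ. \textbf{33} (2018); corrected version, arXiv:1709.07962.

\bibitem[BGW14]{BGW14}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{A generalized Contou-Carr\`ere symbol and its reciprocity laws in higher dimensions}, arXiv:1410.3451.

\bibitem[BGW16a]{BGW16a}
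O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Geometric and analytic structures on the higher ad\`eles}, Res. Math. Sci. \textbf{3} (2016), Paper No. 22.

\bibitem[BGW16b]{BGW16b}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Operator ideals in Tate objects}, Math. Res. Lett. \textbf{23} (2016), 1565--1631.

\bibitem[BGW16c]{BGW16c}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Tate objects in exact categories}, Mosc. Math. J. \textbf{16} (2016), 433--504.

\bibitem[BGW18]{BGW18}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{The index map in algebraic $K$-theory}, Selecta Math. \textbf{24} (2018), arXiv:1410.1466.

\bibitem[BLH24]{BLH24}
J.~Bergfalk and C.~Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, arXiv:2412.19605.

\bibitem[Cha62]{Cha62}
S.~U. Chase, \emph{On direct sums and products of modules}, Pacific J. Math. \textbf{12} (1962), 847--854.

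\bibitem[Cla17]{Cla17}
D.~Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[FZ12]{FZ12}
E.~Frenkel and X.~Zhu, \emph{Gerbal representations of double loop groups}, Int. Math. Res. Not. (2012), arXiv:0810.1487.

\bibitem[HS07]{HS07}
N.~Hoffmann and M.~Spitzweck, \emph{Homological algebra with locally compact abelian groups}, Adv. Math. \textbf{212} (2007), 504--524.

\bibitem[Joy95]{Joy95}
A.~Joyal, \emph{Free bicomplete categories}, C. R. Math. Rep. Acad. Sci. Canada \textbf{17} (1995), 219--224.

\bibitem[Kap01]{Kap01}
M.~Kapranov, \emph{Semiinfinite symmetric powers}, arXiv:math/0107089.

\bibitem[Kat00]{Kat00}
K.~Kato, \emph{Existence theorem for higher local fields}, Invitation to higher local fields, Geom. Topol. Monogr., vol.~3, 2000, pp.~165--195.

\bibitem[Kel96]{Kel96}
B.~Keller, \emph{Derived categories and their uses}, Handbook of algebra, vol.~1, North-Holland, 1996, pp.~671--701.

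\bibitem[Kha26]{Kha26}
H.~V. Khanh, \emph{General linear and Steinberg groups over the Leavitt algebra $L_{\mathbb F_2}(1,2)$}, arXiv:2609.08428.

\bibitem[KW85]{KW85}
C.~Kreitz and K.~Weihrauch, \emph{Theory of representations}, Theoret. Comput. Sci. \textbf{38} (1985), 35--53.

\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mic56]{Mic56}
E.~Michael, \emph{Selected selection theorems}, Amer. Math. Monthly \textbf{63} (1956), 233--238.

\bibitem[OP08]{OP08}
D.~V. Osipov and A.~N. Parshin, \emph{Harmonic analysis on local fields and adelic spaces. I}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{72} (2008), no.~5, 77--140.

\bibitem[Sai15]{Sai15}
S.~Saito, \emph{On Previdi's delooping conjecture for $K$-theory}, Algebra Number Theory \textbf{9} (2015), 1--11.

\bibitem[Sch26]{Sch26}
P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), arXiv:2605.03658.

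\bibitem[SW19]{SW19}
M.~Szymik and N.~Wahl, \emph{The homology of the Higman--Thompson groups}, Invent. Math. \textbf{216} (2019), 445--518.

\bibitem[Yek15]{Yek15}
A.~Yekutieli, \emph{Local Beilinson--Tate operators}, Algebra Number Theory \textbf{9} (2015), 173--224.

\end{thebibliography}
\end{document}
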